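\documentclass{scrartcl}

\usepackage[T1]{fontenc}
\usepackage{amsmath, amsthm, amssymb}

\newcommand{\norm}[1]{\left\| #1 \right\|}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\ul}{\underline}
\newcommand{\ol}{\overline}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]

\title{Evolution equations for generators with scalar commutators: a short proof by scaling}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
\small \noindent
We give a short proof of Schmid's theorem on non-autonomous linear evolution equations whose generators $A(t)$ have scalar pairwise commutators. The theorem asserts well-posedness and expresses the evolution through the exponential of $\int_s^t A(\tau)\,d\tau$. We obtain the second assertion from the first: by uniqueness of solutions, the evolutions for the multiples $\lambda A$ form a semigroup in $\lambda$ up to a scalar factor, and its generator can be read off at $\lambda = 0$. This makes Weyl relations, Zassenhaus decompositions and the approximation of the integrated generator unnecessary. We also reprove the well-posedness theorem for scalar $p$-fold commutators, using a recursion instead of a combinatorial expansion. Both theorems are proved under their original hypotheses.
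\end{abstract}

{\small \noindent \emph{2020 Mathematics Subject Classification:} 47D06 (primary), 34G10 (secondary)
\\
\emph{Key words and phrases:} non-autonomous linear evolution equations, scalar commutators, representation formula, scaling}

\section{Introduction}

The subject of this note is the initial value problem
\begin{align} \label{eq:ivp}
x' = A(t)x \,\, (t \in [s,1]) \quad \text{and} \quad x(s) = y
\end{align}
for semigroup generators $A(t)$ on a Banach space $X$, whose domains may depend on $t$. The general theory goes back to Kato~\cite{Kato53}, \cite{Kato70} and is presented in~\cite{Pazy83}. Its hypotheses can be relaxed considerably if, in a suitable sense,
\begin{gather}
[A(t_1),A(t_2)] = \mu(t_1,t_2) \in \C \label{eq:formal1} \\
\text{or, more generally,} \notag \\
\big[ \dots [A(t_1),A(t_2)], \dots, A(t_{p+1}) \big] = \mu(t_1,\dots,t_{p+1}) \in \C. \label{eq:formalp}
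\end{gather}
Schmid~\cite{Schmid16} showed that stability in $X$ and strong continuity then imply well-posedness. For the case~\eqref{eq:formal1} he also showed that the closure of $\int_s^t A(\tau)\,d\tau$ is a generator and that the evolution is
\begin{align} \label{eq:intro}
U(t,s) = e^{\ol{\int_s^t A(\tau)\,d\tau}} \, e^{\varphi(t,s)/2}, \qquad \varphi(t,s) := \int_s^t \int_s^{\tau} \mu(\tau,\sigma)\,d\sigma\,d\tau,
\end{align}
as the expansion of Magnus~\cite{Magnus54} formally predicts. Commuting generators had been treated earlier by Goldstein~\cite{Goldstein69} and by Nickel and Schnaubelt~\cite{NickelSchnaubelt98}.

The more involved half of Schmid's theorem is the generation property together with~\eqref{eq:intro}. In~\cite{Schmid16}, and for $\mu \equiv 0$ in~\cite{NickelSchnaubelt98}, it is proved by approximation. One shows that the closures of Riemann sums for $\int_s^t A(\tau)\,d\tau$ are generators, proves that their semigroups converge, and identifies the generator of the limit. In~\cite{NickelSchnaubelt98} this rests on the Trotter--Kato theorem, and in~\cite{Schmid16} on Weyl relations and a decomposition of Zassenhaus type.

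We show that this approximation can be omitted altogether. The hypotheses are preserved when $A$ is multiplied by $\lambda > 0$, so well-posedness provides an evolution $V_\lambda$ for every $\lambda A$. Both sides of
\begin{align} \label{eq:law}
V_{a+b}(t,s) = e^{ab\,\varphi(t,s)} \, V_a(t,s) V_b(t,s)
\end{align}
solve the same initial value problem in $t$, and so they are equal. Hence $\lambda \mapsto e^{-\lambda^2 \varphi(t,s)/2} V_\lambda(t,s)$ is a semigroup. Its derivative at $\lambda = 0$ is $\int_s^t A(\tau)\,d\tau$, and its value at $\lambda = 1$ gives~\eqref{eq:intro}.

For well-posedness itself we use Kato's product approximants and commute $A(r)$ through them. This idea is taken from~\cite{Goldstein69}, \cite{NickelSchnaubelt98}, \cite{Schmid16}; we give the argument in full, in a form that serves for every $p$. The semigroup just described also occurs in~\cite{Schmid16}, as the limit of the approximating semigroups, and proving exponential identities by means of a differential equation is a classical device (see~\cite{Wilcox67}). Our contribution is the direct derivation of the semigroup law and of the generator from well-posedness.

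Section~2.1 contains the proof for the case~\eqref{eq:formal1}, and Section~2.2 the addition needed for~\eqref{eq:formalp}. In Section~2.3 we compare the proofs with the original ones.

\section{Well-posedness and the representation formula}

Our terminology is that of~\cite{Schmid16}. Let $X$ be a complex Banach space, $I := [0,1]$ and $\Delta := \{(s,t) \in I^2 : s \le t\}$. A family $A$ of semigroup generators $A(t)$, $t \in I$, is \emph{$(M,\omega)$-stable}, where $M \ge 1$ and $\omega \in \R$, if
\begin{align*}
\norm{e^{A(t_n)h_n} \dotsb e^{A(t_1)h_1}} \le M e^{\omega(h_1 + \dots + h_n)}
\end{align*}
whenever $0 \le t_1 \le \dots \le t_n \le 1$ and $h_1, \dots, h_n \ge 0$. Let $Y$ be a dense subspace of $X$ contained in $D := \bigcap_{t \in I} D(A(t))$. An \emph{evolution system for $A$ on $Y$} is a family of bounded operators $U(t,s)$, $(s,t) \in \Delta$, with the following properties:
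\begin{itemize}
\item[(a)] $U$ is strongly continuous on $\Delta$, and $U(t,s)U(s,r) = U(t,r)$ for $r \le s \le t$;
\item[(b)] for $y \in Y$ and $s \in [0,1)$, the function $t \mapsto U(t,s)y$ takes its values in $Y$, is continuously differentiable and solves~\eqref{eq:ivp}.
\end{itemize}

Apart from the basic properties of generators we use only two elementary facts. The first is the \emph{product rule}: if $V$ is a strongly continuous family of bounded operators, and if $u$ and $V(\cdot)u(\tau)$ are differentiable at $\tau$, then so is $Vu$, and
\begin{align*}
(Vu)'(\tau) = \big(V(\cdot)u(\tau)\big)'(\tau) + V(\tau)u'(\tau).
\end{align*}
The second is the \emph{core criterion} (Proposition~II.1.7 of~\cite{EngelNagel00}): if $G$ generates a strongly continuous semigroup $T$, and if $Y \subset D(G)$ is a $T$-invariant subspace that is dense in $X$, then $G$ is the closure of $G|_Y$.

\subsection{Scalar $1$-fold commutators}

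The following is Theorem~2.1 of~\cite{Schmid16}. Condition~\eqref{eq:comm1} is the precise meaning given to~\eqref{eq:formal1}.

\begin{thm} \label{thm:1}
Let $A$ be an $(M,\omega)$-stable family of generators of strongly continuous semigroups on $X$, and let $\mu: I^2 \to \C$ be a continuous function with
\begin{align} \label{eq:comm1}
A(s) e^{A(t)\tau} \supset e^{A(t)\tau} \big( A(s) + \mu(s,t)\tau \big) \qquad (s,t \in I,\ \tau \ge 0).
\end{align}
Assume that $Y^{\circ} := \{ y \in D : t \mapsto A(t)y \text{ is continuous} \}$ is dense in $X$. Then:
\begin{itemize}
\item[(i)] There is exactly one evolution system $U$ for $A$ on $Y^{\circ}$.
\item[(ii)] For $(s,t) \in \Delta$, the operator $B(t,s): y \mapsto \int_s^t A(\tau)y\,d\tau$ with domain $Y^{\circ}$ is closable, its closure generates a strongly continuous semigroup, and
\begin{align*}
U(t,s) = e^{\ol{B(t,s)}} \, e^{\varphi(t,s)/2}, \qquad \varphi(t,s) = \int_s^t \int_s^{\tau} \mu(\tau,\sigma)\,d\sigma\,d\tau.
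\end{align*}
\end{itemize}
\end{thm}

\begin{proof}
(i) Put $r_n(\tau) := \lfloor n\tau \rfloor / n$ and
\begin{align} \label{eq:Un}
U_n(t,s) := e^{A(\frac{n-1}{n})h_{n-1}} \dotsb e^{A(\frac{1}{n})h_1} e^{A(0)h_0},
\end{align}
where $h_j$ is the length of $[s,t] \cap [\frac{j}{n}, \frac{j+1}{n}]$. These operators satisfy~(a) and have norm at most $Me^{|\omega|}$. Let $y \in Y^{\circ}$. Applying~\eqref{eq:comm1} to each factor, we find that $U_n(t,s)y \in D$ and
\begin{align} \label{eq:passn}
A(r)U_n(t,s)y = U_n(t,s) z_n(r;t,s) \qquad (r \in I,\ (s,t) \in \Delta),
\end{align}
where $z_n(r;t,s) := A(r)y + \int_s^t \mu(r,r_n(\sigma))y\,d\sigma$. The functions $z_n$ are continuous and converge uniformly to $z(r;t,s) := A(r)y + \int_s^t \mu(r,\sigma)y\,d\sigma$.

For $x \in D$ and $\tau$ different from the points $j/n$ we have
\begin{align} \label{eq:dern}
\partial_\tau U_n(\tau,s)y = A(r_n(\tau))U_n(\tau,s)y, \qquad \partial_\tau U_n(t,\tau)x = -U_n(t,\tau)A(r_n(\tau))x.
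\end{align}
Differentiating $\tau \mapsto U_m(t,\tau)U_n(\tau,s)y$ and using~\eqref{eq:passn} therefore gives
\begin{align*}
U_n(t,s)y - U_m(t,s)y = \int_s^t U_m(t,\tau)U_n(\tau,s) \big( z_n(r_n(\tau);\tau,s) - z_n(r_m(\tau);\tau,s) \big)\,d\tau.
\end{align*}
Both terms in the bracket tend uniformly to $z(\tau;\tau,s)$ as $m,n \to \infty$. Since $Y^{\circ}$ is dense, $U_n$ converges strongly, uniformly on $\Delta$. The limit $U$ inherits~(a) and the bound $Me^{|\omega|}$. As $A(r)$ is closed, \eqref{eq:passn} yields $U(t,s)y \in D$ and
\begin{align} \label{eq:pass}
A(r)U(t,s)y = U(t,s)z(r;t,s).
\end{align}
The right-hand side is continuous in $(r,t,s)$, so in particular $U(t,s)Y^{\circ} \subset Y^{\circ}$. Now integrate both equations in~\eqref{eq:dern}, with $x = y$, and let $n \to \infty$. By~\eqref{eq:passn} and~\eqref{eq:pass} the result is
\begin{align} \label{eq:int}
U(t,s)y - y = \int_s^t A(\tau)U(\tau,s)y\,d\tau = \int_s^t U(t,\tau)A(\tau)y\,d\tau,
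\end{align}
with continuous integrands. The first expression proves~(b). The second shows that $\partial_\tau U(t,\tau)y = -U(t,\tau)A(\tau)y$. So if $u$ is any $Y^{\circ}$-valued solution of $u' = A(\cdot)u$ on $[s,1]$, then $\tau \mapsto U(t,\tau)u(\tau)$ has derivative zero, whence
\begin{align} \label{eq:unique}
u(t) = U(t,s)u(s).
\end{align}
In particular, $U$ is the only evolution system for $A$ on $Y^{\circ}$.
\smallskip

(ii) For $\lambda > 0$ the family $\lambda A$ satisfies the hypotheses of the theorem, with the same $M$ and $Y^{\circ}$ and with $\lambda\omega$, $\lambda^2\mu$ in place of $\omega$, $\mu$. Let $V_\lambda$ be its evolution system, and put $V_0 := 1$. The case $s = t$ being trivial, let $s < t$. We show in two steps that
\begin{align*}
T(\lambda) := e^{-\lambda^2 \varphi(t,s)/2} \, V_\lambda(t,s) \qquad (\lambda \ge 0)
\end{align*}
is a strongly continuous semigroup with generator $\ol{B(t,s)}$. Since $V_1 = U$, this proves~(ii).

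The first step is the semigroup law. Here we let $t$ vary and write $\varphi' := \partial_t \varphi$. Equation~\eqref{eq:pass} for the family $aA$, with $a > 0$ and $r = t$, reads
\begin{align*}
A(t)V_a(t,s)y = V_a(t,s) \big( A(t) + a\varphi'(t,s) \big) y \qquad (y \in Y^{\circ})
\end{align*}
after division by $a$. For $a,b > 0$ and $y \in Y^{\circ}$, the $Y^{\circ}$-valued function $w(t) := V_a(t,s)V_b(t,s)y$ therefore satisfies
\begin{align*}
w'(t) = aA(t)w(t) + bV_a(t,s)A(t)V_b(t,s)y = (a+b)A(t)w(t) - ab\,\varphi'(t,s)w(t).
\end{align*}
Thus $u(t) := e^{ab\,\varphi(t,s)}w(t)$ solves $u' = (a+b)A(\cdot)u$ with $u(s) = y$, and~\eqref{eq:unique} for the family $(a+b)A$ gives $u(t) = V_{a+b}(t,s)y$. By density we obtain~\eqref{eq:law}, which says that $T(a+b) = T(a)T(b)$.

The second step is to differentiate at $\lambda = 0$. By~\eqref{eq:int} for the family $\lambda A$,
\begin{align} \label{eq:quot}
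\frac{V_\lambda(t,s)y - y}{\lambda} = \int_s^t V_\lambda(t,\tau)A(\tau)y\,d\tau \qquad (y \in Y^{\circ},\ (s,t) \in \Delta).
\end{align}
For $\lambda \le 1$ we have $\norm{V_\lambda} \le Me^{|\omega|}$, so the right-hand side stays bounded as $\lambda \searrow 0$. By density, $V_\lambda \to 1$ strongly at every point of $\Delta$, and hence the semigroup $T$ is strongly continuous. Dominated convergence now shows that~\eqref{eq:quot} tends to $B(t,s)y$. As $e^{-\lambda^2\varphi(t,s)/2} = 1 + O(\lambda^2)$, the generator of $T$ extends $B(t,s)$. Finally, $Y^{\circ}$ is dense, and it is invariant under $T$ by~(i). By the core criterion the generator equals $\ol{B(t,s)}$.
\end{proof}

\subsection{Scalar $p$-fold commutators}

The next statement is Theorem~2.3 of~\cite{Schmid16}, in which~\eqref{eq:commp} gives a meaning to~\eqref{eq:formalp}. One should think of $C^{(k)}(\ul{r})$, for $\ul{r} = (r_1,\dots,r_{k+1})$, as the $k$-fold commutator of $A(r_1), \dots, A(r_{k+1})$.

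\begin{thm} \label{thm:p}
Let $A$ be an $(M,\omega)$-stable family of generators of strongly continuous semigroups on $X$, let $p \in \N$, and let $\mu: I^{p+1} \to \C$ be continuous. Let $C^{(k)}(\ul{r})$, for $0 \le k \le p$ and $\ul{r} \in I^{k+1}$, be closed operators with $C^{(0)} = A$, $C^{(p)} = \mu$ and
\begin{align} \label{eq:commp}
C^{(k)}(\ul{r}) e^{A(t)\tau} \supset e^{A(t)\tau} \sum_{l=0}^{p-k} \frac{\tau^l}{l!} \, C^{(k+l)}(\ul{r}, \underbrace{t,\dots,t}_{l})
\end{align}
for all $k < p$, $\ul{r} \in I^{k+1}$, $t \in I$ and $\tau \ge 0$. Let $Y^{\circ}$ be the space of those $y$ that lie in the domains of all $C^{(k)}(\ul{r})$ and for which all the maps $\ul{r} \mapsto C^{(k)}(\ul{r})y$ are continuous. If $Y^{\circ}$ is dense in $X$, then there is exactly one evolution system for $A$ on $Y^{\circ}$.
\end{thm}

\begin{proof}
Define $U_n$ by~\eqref{eq:Un} and let $y \in Y^{\circ}$. Put $z_n^{(p)}(\ul{r};t,s) := \mu(\ul{r})y$ and, for $k = p-1, \dots, 0$,
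\begin{align} \label{eq:rec}
z_n^{(k)}(\ul{r};t,s) := C^{(k)}(\ul{r})y + \int_s^t z_n^{(k+1)}(\ul{r},r_n(\sigma);\sigma,s)\,d\sigma.
\end{align}
Define $z^{(k)}$ in the same way with $\sigma$ in place of $r_n(\sigma)$. By downward induction on $k$ and uniform continuity, all these functions are continuous and $z_n^{(k)} \to z^{(k)}$ uniformly. We claim that $U_n(t,s)y$ lies in the domain of every $C^{(k)}(\ul{r})$ and that
\begin{align} \label{eq:passp}
C^{(k)}(\ul{r})U_n(t,s)y = U_n(t,s)z_n^{(k)}(\ul{r};t,s) \qquad (0 \le k \le p,\ \ul{r} \in I^{k+1}).
\end{align}
This is clear for $k = p$, and also for $t = s$. Suppose that it holds at some $t_0 \in [s,1)$, put $c := r_n(t_0)$, and let $t \in [t_0, c + \frac{1}{n}]$. Then $U_n(t,s) = e^{A(c)(t-t_0)}U_n(t_0,s)$, and~\eqref{eq:commp} gives
\begin{align*}
C^{(k)}(\ul{r})U_n(t,s)y = U_n(t,s) \sum_{l=0}^{p-k} \frac{(t-t_0)^l}{l!} \, z_n^{(k+l)}(\ul{r},c,\dots,c;t_0,s).
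\end{align*}
On this interval~\eqref{eq:rec} says that $\partial_t z_n^{(k)}(\ul{r};t,s) = z_n^{(k+1)}(\ul{r},c;t,s)$ for $k < p$, while $z_n^{(p)}$ does not depend on $t$. By Taylor's formula the sum is therefore $z_n^{(k)}(\ul{r};t,s)$, and~\eqref{eq:passp} follows after at most $n$ such steps.

The case $k = 0$ of~\eqref{eq:passp} is~\eqref{eq:passn} with $z_n := z_n^{(0)}$. Part~(i) of the previous proof used only the continuity and the uniform convergence of the $z_n$, and not their explicit form. It thus applies word for word, except that the invariance of the present space $Y^{\circ}$ under $U = \lim_n U_n$ has to be checked. Since $C^{(k)}(\ul{r})$ is closed, \eqref{eq:passp} shows that $U(t,s)y$ lies in its domain and that $C^{(k)}(\ul{r})U(t,s)y = U(t,s)z^{(k)}(\ul{r};t,s)$. This is continuous in $\ul{r}$, so $U(t,s)y \in Y^{\circ}$.
\end{proof}

\subsection{Some remarks}

1. Once well-posedness has been established, the proof of Theorem~\ref{thm:1}~(ii) in~\cite{Schmid16} passes through the following intermediate results:
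\begin{itemize}
\item Weyl relations between the semigroups $e^{A(s)\,\cdot}$ and $e^{A(t)\,\cdot}$, and the antisymmetry of $\mu$;
\item the generation property for the closures of the Riemann sums $B_n$ of $B(t,s)$, with a Zassenhaus decomposition of $e^{\ol{B_n}\lambda}$;
\item the convergence of these semigroups, locally uniformly in $\lambda$;
\item a commutation relation between $B_m$ and $e^{\ol{B_n}\lambda}$, from which the invariance of $D(\ol{B(t,s)})$ under the limit semigroup is obtained by an iterated limit.
\end{itemize}
None of these is needed above, and neither is the Trotter--Kato theorem used in~\cite{NickelSchnaubelt98}. The approximants do not appear in part~(ii) of our proof at all. It uses only the conclusions of part~(i) for the families $\lambda A$, the product rule, and the core criterion, on which the proof in~\cite{Schmid16} relies as well.
\smallskip

2. In the original proof of Theorem~\ref{thm:p}, the vector $C^{(k)}(\ul{r})U_n(t,s)y$ is expanded into multiple integrals over partition-dependent domains, with weights obtained by counting permutations, and the limits of these integrals are then determined. The recursion~\eqref{eq:rec} produces the same vector without any weights, and its convergence follows one integral at a time.
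\smallskip

3. The paper~\cite{Schmid16} also improves a theorem of Kato on group generators (Theorem~2.5 there). That result involves no commutator condition, is independent of the two theorems above, and is not treated here.

\end{document}
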